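\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title[A short proof for the local Nash problem]
{A short solution of the local Nash problem for toric and
analytically pretoric singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\cone}{cone}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of Ishii's theorem that the local Nash map is
bijective for toric, analytically pretoric and quasi-ordinary
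singularities. The proof applies to every reduced complete germ whose
normalization is toric, in any characteristic.
\end{abstract}

\maketitle

\section{Introduction}

In a manuscript of 1968, published as \cite{nash}, Nash attached an
essential divisor to each maximal family of arcs through the singularities
of a variety, and asked whether all essential divisors arise in this way.
The question has two versions, according as the arcs and the divisors are
centered
\begin{enumerate}
\item anywhere in the singular locus (the Nash problem), or
\item at one given point (the local Nash problem).
\end{enumerate}

Ishii answered the second question affirmatively for every point of a toric
variety, for analytically pretoric singularities and for quasi-ordinary
singularities \cite[Theorems 3.3 and 4.10, Corollary 4.12]{local}. Her proof
rests on the dominance order among the orbits in a toric arc space
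\cite{toric}, on the behavior of these orbits under finite quotients
\cite{crelle}, and on Bouvier's classification of essential divisors
\cite{B}.

Here we prove the three statements without these results. The main
observation is that an inequality between two valuations passes from a ring
to its normalization (Lemma \ref{conductor}). An inclusion between two
families of arcs can therefore be tested on the monomials of the
normalization, although they are not functions on the singularity. The
non-normal and reducible cases then have the same proof as the toric case,
and of the three conditions defining an analytically pretoric singularity
only one is needed. We also work with the generic points of the fiber of a
resolution, whatever their codimension. As a result all points of a toric
variety are treated alike, and the textbook toric resolution is enough.
The ideas taken from earlier work are listed in \ref{known}.

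Section 2 constructs the local Nash map, with full proofs. Section 3 treats
toric varieties. Section 4 treats germs with toric normalization and
deduces the pretoric and quasi-ordinary cases.

The ground field $k$ is algebraically closed, of any characteristic. The
schemes $X$ and $Y$ whose arcs we consider are Noetherian excellent
$k$-schemes.

\section{The local Nash problem}

\begin{defn}
An \emph{arc} of $X$ is a $k$-morphism $\alpha:\Spec K[[t]]\to X$, where
$K\supset k$ is a field. Its \emph{origin} is the image of the closed point.
Arcs are the field-valued points of the arc space $X_\infty$, and
$\pi_X:X_\infty\to X$ sends an arc to its origin. We put
$\ord_\alpha f=\ord_t\alpha^*f$.
\end{defn}

For $X=\Spec A$, a morphism $\Spec R\to X_\infty$ is a $k$-homomorphism
$A\to R[[t]]$ (see \cite{vojta}). If $R$ is a domain, the generic member of
such a family specializes to every member. The condition
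$\ord_\alpha f\ge m$ is closed on $X_\infty$. Hence, for an arc $\beta$ with
origin $p$,
\begin{equation}\label{semi}
\beta\in\overline{\{\alpha\}}\quad\Longrightarrow\quad
\ord_\alpha\le\ord_\beta\ \text{ on }\cO_{X,p}.
\end{equation}

\begin{defn}
Let $X$ be reduced and let $x\in X$ be a point, closed or not, which is not
a generic point of $X$. Put $B=\Sing X\cup\overline{\{x\}}$.

A \emph{local Nash component} of $(X,x)$ is an irreducible component of
$\overline{\pi_X^{-1}(x)}$ not contained in $B_\infty$.
A \emph{resolution} of $(X,x)$ is a proper birational morphism
$\varphi:Y\to X$, with $Y$ regular, which is an isomorphism over
$X\setminus B$.

A \emph{divisor over $(X,x)$} is a prime divisor $E$, on a normal scheme
proper and birational over $X$, whose generic point maps to $x$. We identify
it with its valuation $\ord_E$. This is a function on the total ring of
fractions of $\cO_{X,x}$, equal to $\infty$ on the elements that vanish on
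the component of $X$ carrying $E$. The \emph{center} of $E$ on a resolution
is the point whose local ring is dominated by the valuation ring of $E$. We
call $E$ \emph{essential} if its center on every resolution $\varphi$ is a
generic point of the fiber $\varphi^{-1}(x)$, that is, the generic point of
one of its irreducible components.
\end{defn}

\begin{say}\label{convention}
For singular $x$ we have $B=\Sing X$, and these are the definitions of
\cite{local}. For regular $x$ one has to allow modifications over
$\overline{\{x\}}$ in order to have a local Nash map at all.

As in \cite[Definition 2.9]{local}, we assume that reduced schemes admit
resolutions which are isomorphisms over the regular locus. The assumption
enters only in Proposition \ref{nashmap}(iii). In our applications it is
needed only at non-closed points of a toric variety, and the results of
Section 4 do not depend on it.
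\end{say}

Let $q$ be a point of a regular scheme $Y$, not a generic point of $Y$. The
order function $\ord_q$ of the regular local ring $\cO_{Y,q}$ is the
valuation of a divisor $E_q$. It is obtained by blowing up
$\overline{\{q\}}$: the fiber over $q$ is a projective space, and $E_q$ is
its closure. The next lemma is familiar for smooth varieties. We need it
without a finite type hypothesis (compare \cite[Lemma 2.7]{local}).

\begin{lem}\label{regular}
The set $\pi_Y^{-1}(\overline{\{q\}})$ is irreducible. Its generic point
$\xi_q$ has origin $q$, and $\ord_{\xi_q}=\ord_q$.
\end{lem}

\begin{proof}
Let $\alpha,\beta$ be two arcs with the same origin $p$. After extending
their fields, they have the same field $K$ and induce the same embedding
$k(p)\to K$. So they define a local homomorphism
\[
\widehat\cO_{Y,p}\longrightarrow K[[t]]\times_K K[[s]]=K[[s,t]]/(st).
\]
As $k$ is perfect, $\widehat\cO_{Y,p}=k(p)[[z_1,\dots,z_d]]$ as a
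$k$-algebra, and $k(p)$ is formally smooth over $k$
\cite[Theorems 28.3 and 26.9]{mat}. Lifting first $k(p)$ and then the $z_j$,
we obtain a local homomorphism
\[
\omega:\widehat\cO_{Y,p}\to K[[s,t]],\qquad
\omega|_{s=0}=\alpha(t),\quad \omega|_{t=0}=\beta(s).
\]

First take $p=q$. The substitution $(s,t)\mapsto(\lambda t,(1-\lambda)t)$
turns $\omega$ into a family over $K[\lambda]$ of arcs with origin $q$,
containing both $\alpha$ and $\beta$. Thus any two points of
$\pi_Y^{-1}(q)$ are specializations of a third, and $\pi_Y^{-1}(q)$ is
irreducible. Let $\xi_q$ be its generic point.

Next let $\alpha$ have origin $p\in\overline{\{q\}}$, $p\ne q$. The local
ring of $\overline{\{q\}}$ at $p$ is dominated by a discrete valuation ring
of $k(q)$ \cite[7.1.7]{ega}. Completing it gives an arc $\beta$ with origin
$p$ which sends the generic point to $q$. Now $\omega$ is a family of arcs
over $K[[s]]$ which contains $\alpha$ and whose generic member has origin
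$q$. Hence $\alpha\in\overline{\{\xi_q\}}$.

Finally, $\ord_{\xi_q}\ge\ord_q$ on $\cO_{Y,q}$ because $\xi_q$ has origin
$q$. For the opposite inequality apply \eqref{semi} to the arc
$z_j\mapsto c_jt$ at $q$, where the $c_j$ are indeterminates over $k(q)$.
\end{proof}

\begin{prop}\label{nashmap}
Let $\varphi:Y\to X$ be a resolution of $(X,x)$ and let $y_1,\dots,y_r$ be
the generic points of $\varphi^{-1}(x)$. Put $E_i=E_{y_i}$,
$\alpha_i=\varphi\circ\xi_{y_i}$ and $C_i=\overline{\{\alpha_i\}}$.
\begin{enumerate}
\item[(i)] The $C_i$ are distinct, and the local Nash components are the
maximal ones among them.
\item[(ii)] If $C_i$ is a local Nash component, then $E_i$ is essential.
\item[(iii)] Every essential divisor is one of the $E_i$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By Lemma \ref{regular}, $\ord_{\alpha_i}=\ord_{E_i}$. So the $\alpha_i$
are distinct and lie outside $B_\infty$. An arc in
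$\pi_X^{-1}(x)\setminus B_\infty$ lifts to $Y$ by the valuative criterion of
properness, and the lift has its origin in some $\overline{\{y_i\}}$. Lemma
\ref{regular} therefore gives
\[
\textstyle\bigcup_iC_i\ \subset\ \overline{\pi_X^{-1}(x)}\ \subset\
B_\infty\cup\bigcup_iC_i ,
\]
and (i) follows.

(ii) Apply (i) to any other resolution $Y'$. We get $C_i=C'_j$ for some $j$,
so $\alpha_i=\alpha'_j$ and $E_i=E'_j$. The center of $E_i$ on $Y'$ is thus
the generic point $y'_j$ of the fiber.

(iii) Let $E$ be essential, with center $y_i$ on $Y$. Blow up
$\overline{\{y_i\}}$ and resolve the result; the second step is unnecessary
if $\overline{\{y_i\}}$ is regular. This is a resolution of $(X,x)$ whose
fiber over $y_i$ is a projective space. The center of $E$ lies in this
projective space and is a generic point of the whole fiber over $x$. So it
is the generic point of the projective space, and $E=E_i$.
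\end{proof}

\begin{say}\label{problem}
{\bf The local Nash problem.}
The \emph{local Nash map} is the injection
\[
\{\text{local Nash components of }(X,x)\}\longrightarrow
\{\text{essential divisors over }(X,x)\}
\]
given by $C_i\mapsto E_i$. It does not depend on $Y$, since $\ord_{E_i}$ is
the order function of the generic arc of $C_i$. When the
$\overline{\{y_i\}}$ are regular divisors, this is the construction of
\cite[2.13]{local}. The local Nash problem asks whether the map is onto. By
Proposition \ref{nashmap}, it is onto if, on one resolution, $C_i$ is
maximal whenever $E_i$ is essential. The only fact about arcs that we shall
use to check this is the following case of \eqref{semi}:
\begin{equation}\label{criterion}
C_i\subset C_j\quad\Longrightarrow\quad
\ord_{E_j}\le\ord_{E_i}\ \text{ on }\cO_{X,x}.
\end{equation}
\end{say}

\begin{say}\label{known}
{\bf Known facts and sources.}
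In characteristic zero the Nash map is bijective for surfaces \cite{FP}. It
can fail to be so in every dimension at least three \cite{IK,dF3}.
Proposition \ref{nashmap} is Nash's theorem \cite{nash}, in the local form
of \cite[\S2]{local}. The criterion \eqref{criterion} goes back to Reguera
\cite{reg} and Pl\'enat \cite{ple}.

Ishii and Koll\'ar \cite{IK} solved the Nash problem for normal toric
varieties by the cycle of implications ``minimal $\Rightarrow$ Nash
$\Rightarrow$ essential $\Rightarrow$ minimal''; see \cite{dFD} and
\cite[\S6]{dF} for its formulation by valuations. We use the same cycle.
The idea of placing a non-minimal vector inside a regular two-dimensional
cone is due to Bouvier and Gonzalez-Sprinberg
\cite[Th\'eor\`eme 1.10]{BG}, and Lemma \ref{split} is a variant of
\cite[Lemma 3.15]{IK}.

For non-normal singularities, the proofs of Ishii \cite{crelle,local} and of
Gonz\'alez P\'erez \cite{GP07} compare families of arcs by projecting them
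to a toric quotient of the normalization. Lemma \ref{conductor} replaces
this step. Its proof adapts the classical argument that a discrete valuation
ring is completely integrally closed.
\end{say}

\section{The local Nash problem for a toric variety}

We use the basic theory of toric varieties as in \cite{CLS}. Let $N$ and $M$
be dual lattices, and let $\chi^u$ be the monomial of $u\in M$. Cones in
$N_\bR$ are rational, polyhedral and strongly convex. The relative interior
of a cone $\sigma$ is $\sigma^\circ$. A cone is \emph{regular} if it is
generated by part of a basis of $N$. We call $v\in\sigma^\circ\cap N$
\emph{minimal} if there is no other $v'\in\sigma^\circ\cap N$ with
$v-v'\in\sigma$.

The \emph{star subdivision} of a fan at a primitive vector $a$ of its
support consists of the cones $\tau$ of the fan not containing $a$, together
with the cones $\tau+\bR_{\ge0}a$ for those of them which lie in a cone of
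the fan containing $a$. We quote the toric resolution theorem
\cite[Theorem 11.1.9]{CLS}: \emph{every fan has a subdivision into regular
cones which retains all the regular cones of the fan.}

\begin{say}\label{fiber}
Let $X$ be the affine toric variety of a cone $\delta$, and let $\sigma$ be
the face of $\delta$ with $x\in\orb(\sigma)$. Call a subdivision $\Sigma$ of
$\delta$ \emph{admissible} if its cones are regular and include all regular
faces of $\delta$. Its toric variety $Y_\Sigma$ is then a resolution of
$(X,x)$. For a divisor $E$ over $(X,x)$ define $v(E)\in N$ by
$\langle v(E),u\rangle=\ord_E\chi^u$. Let $F_\gamma$ be the set of points of
$\orb(\gamma)\subset Y_\Sigma$ over $x$.
\begin{enumerate}
\item[(a)] The fiber over $x$ is the disjoint union of the $F_\gamma$ with
$\gamma\in\Sigma$, $\gamma^\circ\subset\sigma^\circ$. These sets are
irreducible, and $F_\gamma\subset\overline{F_{\gamma'}}$ if and only if
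$\gamma'$ is a face of $\gamma$.
\item[(b)] The center of $E$ lies in $F_\gamma$ if and only if
$v(E)\in\gamma^\circ$.
\item[(c)] For $y\in F_\gamma$, the vector $v(E_y)$ is the sum of the
primitive generators of $\gamma$.
\end{enumerate}
Indeed, the chart of $\sigma$ is $W\times\orb(\sigma)$, where $W$ is a toric
variety with a fixed point $w$. Over this chart $Y_\Sigma$ is
$W'\times\orb(\sigma)$ with $W'\to W$ toric. So the fiber over $x$ is the
fiber of $W'$ over $w$, with scalars extended to $k(x)$, and (a) is the
orbit--cone correspondence. For (b), the center lies in the chart of
$\gamma$ exactly when $\ord_E\ge0$ on $k[\gamma^\vee\cap M]$, that is, when
$v(E)\in\gamma$. For (c), extend the generators of $\gamma$ to a basis of
$N$ and take the dual monomial coordinates. Those dual to the generators
cut out smooth divisors through $y$, so they have order one at $y$. The
others are units.

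Fix an admissible $\Sigma$, take $y_i,E_i,C_i$ on $Y_\Sigma$ as in
Proposition \ref{nashmap}, and put $v_i=v(E_i)$. By (a), the $y_i$ are the
generic points of different sets $F_\gamma$. By (c), \emph{the $v_i$ are
distinct elements of $\sigma^\circ\cap N$, primitive unless
$\sigma=\{0\}$.} If $\sigma$ is regular, then $\sigma\in\Sigma$, and the
only $v_i$ is the sum of the generators of $\sigma$, which is minimal.
\end{say}

\begin{lem}\label{split}
Suppose that $\sigma$ is not regular and that $v\in\sigma^\circ\cap N$ is
primitive and not minimal. Then some admissible subdivision of $\delta$
contains a two-dimensional cone $\cone(a,b)$ with $v=a+b$ and
$a\in\sigma^\circ$.
\end{lem}

\begin{proof}
Write $v=a_0+b_0$ with $a_0\in\sigma^\circ\cap N$ and
$0\ne b_0\in\sigma\cap N$. By moving summands from $b_0$ to $a_0$, we may
assume that $b_0$ is indecomposable in the monoid $\sigma\cap N$. Since $v$
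is primitive, $b_0\notin\bR v$.

Among the lattice points of the triangle $0,v,b_0$ that are not on the line
$\bR v$, let $b$ be one nearest to this line. The triangle $0,v,b$ has no
lattice points but its vertices, so $v,b$ is a basis of
$N\cap(\bR v+\bR b)$. Hence $a=v-b$ and $b$ are part of a basis of $N$.
Write $b=\lambda b_0+\mu v$ with $\lambda>0$, $\mu\ge0$,
$\lambda+\mu\le1$. Then
\[
a=\lambda a_0+(1-\lambda-\mu)v\in\sigma^\circ .
\]
Moreover $b\in\sigma^\circ$ if $\mu>0$, and $b=b_0$ if $\mu=0$.

Take the star subdivision of $\delta$ at $a$, and then at $b$. After the
first step $\sigma$ is covered by cones with the edge $\bR_{\ge0}a$, so the
second step yields the regular cone $\cone(a,b)$. Every regular face $\tau$
of $\delta$ survives both steps. Indeed, $\tau$ misses $\sigma^\circ$
because $\sigma$ is not regular. So $a\notin\tau$; and if $b\in\tau$, then
$b=b_0$ is indecomposable, hence is already a generator of $\tau$. The
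toric resolution theorem, applied to the resulting fan, gives the required
subdivision.
\end{proof}

\begin{thm}\label{toric}
The local Nash map of an affine toric variety $X$ at a point $x$ is
bijective. More precisely, in the notation of \ref{fiber} the following are
equivalent:
\begin{enumerate}
\item[(A)] $C_i$ is a local Nash component;
\item[(B)] $E_i$ is essential;
\item[(C)] $v_i$ is minimal in $\sigma^\circ\cap N$.
\end{enumerate}
\end{thm}

\begin{proof}
(A)$\Rightarrow$(B) is Proposition \ref{nashmap}(ii).

(B)$\Rightarrow$(C). If $v_i$ is not minimal, then $\sigma$ is not regular,
and Lemma \ref{split} applies to $v_i$. On the resolution it provides, the
center of $E_i$ lies in $F_{\cone(a,b)}$ by \ref{fiber}(b). By
\ref{fiber}(a), it is then a proper specialization of the generic point of
$F_{\cone(a)}$, which also lies over $x$. So $E_i$ is not essential.

(C)$\Rightarrow$(A). Suppose $C_i\subset C_j$. Applying \eqref{criterion} to
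the $\chi^u$ with $u\in\sigma^\vee\cap M$ gives $v_i-v_j\in\sigma$. By
minimality $v_i=v_j$, so $i=j$. Thus $C_i$ is maximal.

Bijectivity follows from (B)$\Rightarrow$(A) and \ref{problem}.
\end{proof}

\begin{rem}
Every minimal $v$ is some $v_i$. To see this, let $v\in\gamma^\circ$ with
$\gamma\in\Sigma$, and choose $i$ with
$F_\gamma\subset\overline{\{y_i\}}$. By \ref{fiber}(a) and (c), $v_i$ is the
sum of some of the generators of $\gamma$. So $v-v_i\in\gamma\subset\sigma$
and $v=v_i$. We thus recover Bouvier's description \cite{B} of the essential
divisors by the minimal elements of $\sigma^\circ\cap N$.

If $x$ is closed, each $\overline{\{y_i\}}$ is isomorphic to an orbit
closure in the smooth toric variety $W'$. It is therefore smooth, and the
assumption in \ref{convention} is not used.
\end{rem}

\section{The local Nash problem for an analytically pretoric singularity}

In this section $\cO$ is a reduced complete Noetherian local $k$-algebra of
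positive dimension, $X=\Spec\cO$, and $x$ is the closed point. For a cone
$\sigma$ spanning $N_\bR$, the ring $k[[\sigma^\vee\cap M]]$ is the
completed local ring of its toric variety at the fixed point.

\begin{defn}
We say that $(X,x)$ has \emph{toric normalization} if the normalization of
$\cO$ is isomorphic, as a $k$-algebra, to a finite product
$\prod_l k[[\sigma_l^\vee\cap M_l]]$ of such rings.
\end{defn}

\begin{exmp}\label{examples}
(i) In \cite[Definition 4.1]{local}, $(X,x)$ is called \emph{analytically
pretoric} when $\cO$ is a domain, is the completion of a local ring
essentially of finite type, and satisfies three conditions: its
normalization is $k[[\sigma^\vee\cap M]]$; it contains
$k[[\sigma^\vee\cap M']]$ for a sublattice $M'\subset M$ of finite index;
and the normalization morphism is an isomorphism onto its image away from
the toric boundary. The first condition alone gives toric normalization.

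(ii) A reduced hypersurface germ in $(\bC^{n+1},0)$ is
\emph{quasi-ordinary} if it has a finite projection to $(\bC^n,0)$ which is
unramified outside a normal crossing divisor. As in \cite{local}, we pass to
its completed local ring. Each branch is again quasi-ordinary, and
Gonz\'alez P\'erez \cite{GP03} proved that the normalization of an
irreducible quasi-ordinary hypersurface germ has the form
$\bC[[\sigma^\vee\cap M]]$. So the germ has toric normalization.

(iii) Let $f,h$ be a system of parameters of a two-dimensional ring
$A=k[[\sigma^\vee\cap M]]$ such that the curve $h=0$ has at least four
branches. Then $\cO=k[[f]]+hA$ has normalization $A$. It is not analytically
pretoric: the branches all have the same image in $X$, and a toric boundary
contains at most two of them.
\end{exmp}

\begin{lem}\label{conductor}
Let $E,E'$ be divisors over $(X,x)$. If $\ord_{E'}\le\ord_E$ on $\cO$, then
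$\ord_{E'}\le\ord_E$ on the normalization $\overline\cO$.
\end{lem}

\begin{proof}
Since $\overline\cO$ is finite over $\cO$, there is a non-zero-divisor
$c\in\cO$ with $c\,\overline\cO\subset\cO$. Both valuations are finite on
$c$. For $f\in\overline\cO$ and $m\ge1$ we have $cf^m\in\cO$, so
\[
\ord_{E'}c+m\ord_{E'}f\ \le\ \ord_Ec+m\ord_Ef .
\]
Divide by $m$ and let $m\to\infty$.
\end{proof}

\begin{thm}\label{main}
If $(X,x)$ has toric normalization, then its local Nash map is bijective.
In particular, this holds for every analytically pretoric singularity.
\end{thm}

\begin{proof}
Let $W_l$ be the toric variety of $\sigma_l$, with fixed point $w_l$, and
put $\widehat W_l=\Spec k[[\sigma_l^\vee\cap M_l]]$. For any admissible
subdivisions $\Sigma_l$ of the $\sigma_l$, consider
\[
Y=\bigsqcup_l\,Y_{\Sigma_l}\times_{W_l}\widehat W_l
\longrightarrow\bigsqcup_l\widehat W_l\longrightarrow X .
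\]
This morphism is proper. As a topological space, its fiber over $x$ is the
disjoint union of the fibers of the $Y_{\Sigma_l}$ over the $w_l$. At points
of this fiber, $Y$ and $Y_{\Sigma_l}$ have the same completed local rings.
All closed points of $Y$ lie there, so $Y$ is regular. The morphisms
$\widehat W_l\to W_l$ are flat, so base change preserves birationality and
regular points map to regular points. Hence $Y$ is a resolution of $(X,x)$,
and \ref{fiber}(a)--(c) hold on each of its pieces.

Fix one such $Y$ and take $y_i,E_i,C_i$ as in Proposition \ref{nashmap}. The
$\overline{\{y_i\}}$ are smooth orbit closures, so the assumption in
\ref{convention} is not needed. Suppose that $E_i$ is essential and lies
over $\widehat W_l$. Then $v_i=v(E_i)$ is minimal in
$\sigma_l^\circ\cap N_l$. Otherwise we replace $\Sigma_l$ by the subdivision
of Lemma \ref{split}, and on the new resolution the center of $E_i$ is a
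proper specialization of the generic point of $F_{\cone(a)}$, as in Theorem
\ref{toric}.

Now suppose $C_i\subset C_j$. By \eqref{criterion} and Lemma
\ref{conductor}, $\ord_{E_j}\le\ord_{E_i}$ on
$\overline\cO=\prod_m k[[\sigma_m^\vee\cap M_m]]$. Applied to the idempotent
of the $l$-th factor, this shows that $E_j$ also lies over $\widehat W_l$.
Applied to the monomials of that factor, it shows that
$v_i-v_j\in\sigma_l$. By minimality $v_i=v_j$, so $i=j$. Thus $C_i$ is
maximal, and the theorem follows from \ref{problem}.
\end{proof}

\begin{cor}
The local Nash map of a quasi-ordinary singularity, irreducible or not, is
bijective.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to Example \ref{examples}(ii).
\end{proof}

\end{document}
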